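\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\hr}{\mathbb{H}^2\times\mathbb{R}}
\newcommand{\hmf}{\mathbb{E}(\kappa,\tau)}
\newcommand{\amb}{\mathcal{M}}
\newcommand{\m}{\mathbb{M}^2}
\newcommand{\Nil}{{\rm Nil}_3}
\newcommand{\meta}[2]{\langle #1,#2\rangle}
\newcommand{\ent}{\mathfrak{h}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\artanh}{artanh}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf Stable constant mean curvature surfaces\\[1mm]
without integrability conditions}
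\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study complete oriented $H$-surfaces that are stable, or have finite index, in a
Killing submersion. No integrability or decay is assumed on the extrinsic curvature or
on the angle function. In the homogeneous spaces $\hmf$ we obtain:
\begin{itemize}
\item If $4H^2+\kappa\geq (H^2+\tau^2)/10>0$, there is no complete stable $H$-surface,
and complete $H$-surfaces of finite index are compact. In $\hr$ this lowers the
Nelli--Rosenberg bound $1/\sqrt3=0.577\ldots$ to $\sqrt{10/39}=0.506\ldots$, the
conjectured value being $1/2$.
\item If $4H^2+\kappa=0$, the complete stable $H$-surfaces with area growth of degree
less than four are exactly the vertical cylinders and the entire graphs. This classifies
the area-minimizing surfaces of $\Nil$.
\end{itemize}
In any Killing submersion of bounded geometry, a complete $H$-surface of finite index
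with $\inf(4H^2+\kappa)>0$ is compact or has exponential area growth. An example shows
that the second case occurs, even for stable minimal surfaces.
\end{abstract}

\section{Introduction}

An oriented surface $\Sigma$ of constant mean curvature $H$ (an $H$-surface) in an
oriented Riemannian three-manifold is \emph{stable} if
$$\int_\Sigma\big(|A|^2+\Ric(N,N)\big)f^2\leq\int_\Sigma|\nabla f|^2$$
for every compactly supported $f$, where $N$ is the unit normal and $A$ the shape
operator. This says that the Jacobi operator $L=\Delta+|A|^2+\Ric(N,N)$ is nonpositive.
A surface of finite index is stable outside a compact set \cite{FC}.

The Gauss equation relates $L$ to the operators $\Delta+V-aK$, where $K$ is the Gaussian
curvature. If such an operator is nonpositive, with $a>1/4$ and $V\geq c>0$, the
\emph{Distance Lemma} bounds the distance to the boundary (see \cite{FC,MPR}). In this
way Nelli and Rosenberg \cite{NR} ruled out complete stable $H$-surfaces in $\hr$ for
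$H>1/\sqrt3$. Rosenberg \cite{R} did the same in the simply connected homogeneous spaces
$\hmf$, $\kappa\neq4\tau^2$, apart from the slices of $\mathbb S^2\times\R$, when
\begin{equation}\label{Ros}
4H^2+\kappa>H^2+\tau^2 .
\end{equation}
The conjectured condition is $4H^2+\kappa>0$ (see \cite{MaPRo,MaRo}). As far as we know,
the only unconditional improvement of \eqref{Ros} is that of
Manzano--P\'erez--Rodr\'iguez \cite{MaPRo}, who gain an unspecified $\varepsilon>0$ by a
compactness argument.

The other results need an additional hypothesis. Espinar \cite{E} classified the complete
stable $H$-surfaces with $4H^2+\kappa\geq0$ under integrability or decay conditions on
the extrinsic curvature $K_e$ or on the angle function $\nu$, and he also treated general
Killing submersions. His conditions force quadratic area growth. His theorems on operators
were sharpened by B\'erard and Castillon \cite{BC1,BC2}, and parabolic surfaces are
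treated in \cite{MaPRo}. For $4H^2+\kappa=0$, however, the main examples of stable
surfaces, the entire graphs, never have $\nu^2\in L^1$ (Manzano--Nelli \cite{MN}) and
never have quadratic area growth (Manzano \cite{Ma}). Their growth is at most cubic
\cite{MN}.

In this paper we remove the conditions of \cite{E} in most of the conjectured range, and
we replace them by much weaker ones in the rest. Section \ref{S:prel} fixes the notation.
Our main result, proved in Section \ref{S:hom}, divides the right-hand side of
\eqref{Ros} by ten.

\begin{quote}
{\bf Theorem \ref{T:main}.} {\it Suppose that $4H^2+\kappa\geq(H^2+\tau^2)/10>0$. On a
stable $H$-surface in $\hmf$, the distance to the boundary is at most
$C/\sqrt{H^2+\tau^2}$, with $C$ universal. A complete $H$-surface without boundary is
never stable, and it is compact if its index is finite.}
\end{quote}

The idea is to apply the Distance Lemma in a metric that is not conformal to the induced
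one. An exact divergence identity for a function of $\nu$ shows which metric to take, and
in that metric stability gives an operator with $a>1/4$.

Section \ref{S:op} deals with operators with $0<a\leq1/4$. We replace the polynomial
growth required in \cite[Theorem 3.3]{E} and, for $a<1/4$, in \cite{BC2} by the optimal
bound on the exponential growth rate $\ent(\Sigma)$ of the area. In Section
\ref{S:kill} we show that stability always produces an operator of this kind in the whole
conjectured range, and we get:

\begin{quote}
{\bf Theorem \ref{T:kill}.} {\it Let $\Sigma$ be a complete $H$-surface of finite index
in a Killing submersion of bounded geometry, with $4H^2+\kappa\geq c>0$ on $\Sigma$. If
$\ent(\Sigma)$ is small enough, in particular if the area growth is subexponential, then
$\Sigma$ is compact. If moreover $\Sigma$ is stable, it is an entire minimal graph over a
sphere.}
\end{quote}

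Consequently, properly embedded $H$-surfaces of finite index in $\Nil$ are compact for
every $H\neq0$ (Corollary \ref{C:emb}). The growth condition cannot be dropped, so the
analogue of the conjecture for Killing submersions is false:

\begin{quote}
{\bf Theorem \ref{T:ex}.} {\it Some Killing submersion over a sphere of positive
curvature contains a complete noncompact stable minimal surface whose angle function
changes sign.}
\end{quote}

At the end of Section \ref{S:hom} we consider the critical mean curvature, under a
condition that all the entire graphs do satisfy.

\begin{quote}
{\bf Theorem \ref{T:crit}.} {\it A complete $H$-surface in $\hmf$ with $4H^2+\kappa=0$
is stable and has area growth of degree less than four if and only if it is a vertical
cylinder or an entire graph.}
\end{quote}

We do not settle the conjecture in $\hmf$. What remains open is the range
$0<4H^2+\kappa<(H^2+\tau^2)/10$, for surfaces of exponential area growth. The results
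that we quote are stated in the Appendix.

\section{Notation and preliminary results}\label{S:prel}

Surfaces are connected, oriented and immersed, and have no boundary unless we say so. We
write $g$ for the metric of $\Sigma$, $r$ for the distance to a fixed point, and
$D(s)=\{r<s\}$. The index form of an operator $L=\Delta+Q$ is
$I(f)=\int_\Sigma(|\nabla f|^2-Qf^2)$. For smooth $\psi$ and compactly supported $v$,
integration by parts gives
\begin{equation}\label{subst}
I(\psi v)=\int_\Sigma\psi^2|\nabla v|^2-\int_\Sigma(\psi L\psi)\,v^2 .
\end{equation}

A \emph{Killing submersion} is a Riemannian submersion $\pi:\amb\to\m$ of a complete
oriented three-manifold onto a surface, whose fibers are the orbits of a unit Killing
field $\xi$. We denote by $\kappa$ the curvature of $\m$, and we define the function
$\tau$ by $\overline\nabla_X\xi=\tau X\wedge\xi$. Horizontal and vertical planes have
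sectional curvatures $\kappa-3\tau^2$ and $\tau^2$ (see \cite[Section 5]{E}), and
$\Ric(\xi)=-{\rm tr}\,\overline\nabla^2\xi=2\tau^2\xi-\overline\nabla\tau\wedge\xi$.
\emph{Bounded geometry} means bounded sectional curvature and positive injectivity
radius. It implies that $\kappa$, $\tau$ and $|\overline\nabla\tau\wedge\xi|$ are
bounded.

On an $H$-surface $\Sigma$ in $\amb$ we set $J=N\wedge\cdot\,$ and
\begin{gather*}
\nu=\meta N\xi,\qquad T=\xi-\nu N,\qquad y=|T|^2=1-\nu^2,\\
U=2HT+2\tau JT,\qquad \mu=4H^2+\kappa,\qquad K_\tau=K_e+\tau^2 .
\end{gather*}
Except in Section \ref{S:op}, $L=\Delta+Q$ is the Jacobi operator. Since $\xi$ is
Killing, $L\nu=0$. Hence, for positive constants $k_0,k_1$,
\begin{equation}\label{psi}
\psi=\sqrt{k_0+k_1\nu^2}\quad\Longrightarrow\quad
\psi L\psi=k_0\Big(Q+k_1\frac{|\nabla\nu|^2}{\psi^2}\Big).
\end{equation}

The next identities are well known in $\hmf$ (see \cite{D,TU,EM}).

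\begin{lemma}\label{L:id}
We have $\Div T=2H\nu$ and $\Div JT=2\tau\nu$. Moreover, with
$\beta:=\mu\nu-\Div U=(\kappa-4\tau^2)\nu-2\,d\tau(JT)$,
\begin{gather}
K=K_\tau+\nu\beta,\qquad Q=\mu-2K_\tau-\nu\beta,\label{gauss}\\
|\nabla\nu|^2+\meta U{\nabla\nu}=-yK_\tau .\label{CH}
\end{gather}
\end{lemma}
\begin{proof}
Put $S=A-\tau J$, which has trace $2H$ and determinant $K_\tau$. The tangent and normal
parts of $\overline\nabla_X\xi=\tau X\wedge\xi$ are $\nabla_XT=\nu SX$ and
$d\nu(X)=-\meta{SX}T$. The first gives the two divergences. The second gives
$\nabla\nu+U=(2H-S)T$, and then \eqref{CH} follows from $S(2H-S)=K_\tau\,{\rm Id}$.
Finally,
$$\Ric(N,N)=(\kappa-2\tau^2)y+2\tau^2\nu^2+2\nu\,d\tau(JT)=\kappa-2\tau^2-\nu\beta ,$$
so the tangent plane has sectional curvature $\kappa-\tau^2-\Ric(N,N)=\tau^2+\nu\beta$.
The Gauss equation and $|A|^2=4H^2-2K_e$ give \eqref{gauss}.
\end{proof}

We also need a standard Liouville argument (compare \cite{BCN,MaPRo}).

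\begin{lemma}\label{L:liou}
Let $\Sigma$ be complete and stable, with
$\liminf_{s\to\infty}s^{-2}\int_{D(s)}\nu^2=0$. Then either $\nu\equiv0$ or $\nu$ has no
zeros.
\end{lemma}
\begin{proof}
Let $v_s=\min\{1,2(1-r/s)_+\}$. By \eqref{subst},
$I(|\nu|v_s)=I(\nu v_s)\leq4s^{-2}\int_{D(s)}\nu^2$, which tends to zero along a
sequence. The Cauchy--Schwarz inequality for the nonnegative form $I$ then gives
$I(|\nu|,f)=0$ for all $f\in C_0^\infty(\Sigma)$. So $L|\nu|=0$, and the strong maximum
principle applies.
\end{proof}

\section{Nonpositive operators and area growth}\label{S:op}

We measure the growth of the area in two ways.

\begin{definition}
The {\bf entropy} and the {\bf degree of area growth} of a complete surface are
$$\ent(\Sigma)=\liminf_{s\to\infty}\frac{\log\Area(D(s))}{s},\qquad
\deg(\Sigma)=\liminf_{s\to\infty}\frac{\log\Area(D(s))}{\log s}.$$
\end{definition}

The following proof uses the radial test functions of \cite{CM,Ca,E,BC1}. For earlier
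uses of entropy in the study of finite index hypersurfaces, see \cite{INS}.

\begin{theorem}\label{T:op}
Let $\Sigma$ be a complete Riemannian surface, $0<a\leq1/4$, $c>0$, and let $P$ be smooth
and integrable. Suppose that $\Delta+c+P-aK$ is nonpositive outside a compact set. If
$\ent(\Sigma)$ is finite and $(1-4a)\,\ent(\Sigma)^2<4c$, then $\Sigma$ has finite area.
\end{theorem}
\begin{proof}
We may assume that $\Sigma$ is noncompact. Choose $\alpha>\ent(\Sigma)/2$ and $\eta>0$
with $c_1:=c-(1-4a)\alpha^2-2a\eta>0$. Let $\phi$ be a smooth function on $\R$ that
vanishes on $(-\infty,0]$, with $0\leq\phi''\leq\eta$ and $\phi'=\alpha$ near $+\infty$.
Let $\zeta$ be smooth and nonincreasing, equal to $1$ on $(-\infty,-1]$ and to $0$ on
$[0,\infty)$. For $s>0$ and $R>s+1$ put $f(t)=e^{-\phi(t-s)}\zeta(t-R)$. On $[0,R-1]$,
$$f'^2-a(f^2)''=\big((1-4a)\phi'^2+2a\phi''\big)f^2\leq(c-c_1)f^2 .$$
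On $[R-1,R]$ the left-hand side is at most $C_se^{-2\alpha R}$, with $C_s$ independent
of $R$.

Fix a smooth $\chi$ that vanishes near the given compact set and equals $1$ outside some
$D(s_0)$. For $s>s_0$ we have $0\leq I(\chi f(r))=I(f(r))+C_0$, where $C_0$ depends
neither on $s$ nor on $R$. Lemma \ref{A:CM} now gives
$$c_1\Area(D(s))\leq2\pi a+\|P\|_1+C_0+C_se^{-2\alpha R}\Area(D(R)).$$
The last term tends to zero along a sequence $R\to\infty$. So $\Area(D(s))$ is bounded
independently of $s$.
\end{proof}

\begin{remark}
The bound is sharp for every $a<1/4$. The hyperbolic plane of curvature $-k^2$ has entropy
$k$, and $\Delta+c-aK=\Delta+k^2/4$ is nonpositive on it when $4c=(1-4a)k^2$.
\end{remark}

\section{Stable surfaces in Killing submersions}\label{S:kill}

By \eqref{gauss}, $L=\Delta-K+\mu-K_\tau$. The hypotheses of
\cite[Theorems 5.3 and 5.4]{E} serve to control the term $K_\tau$. We show that this term
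can always be removed, at the price of a smaller coefficient of $K$.

\begin{proposition}\label{P:kill}
Let $\amb$ be a Killing submersion of bounded geometry, $H\in\R$ and $c>0$. There are
$a\in(0,1/4]$ and $c'>0$ such that $\Delta+c'-aK$ is nonpositive on every stable domain
of an $H$-surface in $\amb$ on which $\mu\geq c$.
\end{proposition}
\begin{proof}
Fix $M\geq1$, depending only on $\amb$ and $H$, that bounds $|U|$, $|\beta|$ and
$H^2+\tau^2$. Write $x=|\nu|$ and $q=|\nabla\nu|$. On $\{\nu\neq0\}$ consider
$$Z={\rm sign}(\nu)\,\frac{\nabla\nu-xU}{1+x}
={\rm sign}(\nu)\Big(\frac{\nabla\nu+U}{1+x}-U\Big).$$
From $L\nu=0$ and \eqref{gauss} we get $\Div(\nabla\nu+U)=2\nu K_\tau-y\beta$. Together
with \eqref{CH}, this gives
$$\Div Z=\frac{2xK_\tau+(1-x)K_\tau}{1+x}-{\rm sign}(\nu)\big((1-x)\beta+\mu\nu-\beta\big)
=K-\mu x .$$

Set $\Lambda=5M^2/c$ and $\psi=\sqrt{b^2+\nu^2}$, with $b\in(0,1/2)$ to be chosen. Let
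$\theta(x)$ be smooth, zero near $0$ and equal to $1$ for $x\geq b$, with
$0\leq\theta'\leq2/b$. The field $X=\Lambda\theta(x)Z$ is smooth on $\Sigma$. Define
\begin{align*}
E&:=Q+\frac{q^2}{\psi^2}+\Lambda K-\Div X\\
&\phantom{:}=Q+\frac{q^2}{\psi^2}+\Lambda(1-\theta)K+\Lambda\theta\mu x
-\Lambda\theta'\,\frac{q^2-x\meta U{\nabla\nu}}{1+x}.
\end{align*}
We claim that $E\geq c/2+q^2/4$ if $b$ is small in terms of $M$ and $c$.

Since $K_\tau\leq H^2+\tau^2$, \eqref{CH} gives $K_\tau=yK_\tau+x^2K_\tau\leq Mq+Mx$.
Hence $Q\geq c-2Mq-3Mx$. Using $2Mq\leq q^2/(2\psi^2)+2M^2\psi^2$, we obtain
$$Q+\frac{q^2}{\psi^2}\geq c-5M^2x-2M^2b^2+\frac{q^2}{2\psi^2}.$$
Where $x\geq b$, the term $\Lambda\mu x$ absorbs $5M^2x$, and the claim follows because
$\psi^2\leq2$. Where $x<b$, we have $\psi^2\leq2b^2$, and Lemma \ref{L:id} gives
$K\geq-2q^2-2Mq-Mb$. Since $q\leq b+q^2/b$, there we get
$$E\geq c+\frac{q^2}{4b^2}-C\Big(b+\frac{q^2}b\Big),\qquad C=C(M,c).$$
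This proves the claim. Fix such a $b$.

As $|X|\leq\Lambda(q+M)$, we have $|X|^2\leq C_1E$ with $C_1=C_1(M,c)$. By stability,
\eqref{subst} and \eqref{psi},
\begin{align*}
\int(E-\Lambda K)v^2&\leq\frac2{b^2}\int|\nabla v|^2+2\int v\meta X{\nabla v}\\
&\leq\Big(\frac2{b^2}+2C_1\Big)\int|\nabla v|^2+\frac12\int Ev^2 .
\end{align*}
So $\int(c/4-\Lambda K)v^2\leq C_2\int|\nabla v|^2$, where we may take
$C_2\geq4\Lambda$. Put $a=\Lambda/C_2$ and $c'=c/(4C_2)$.
\end{proof}

\begin{theorem}\label{T:kill}
Let $\amb$ be a Killing submersion of bounded geometry, $H\in\R$ and $c>0$. There is
$\ent_0>0$ with the following property. Let $\Sigma$ be a complete $H$-surface of finite
index in $\amb$, with $4H^2+\kappa\geq c$ on $\Sigma$ and $\ent(\Sigma)<\ent_0$. Then
$\Sigma$ is compact. If moreover $\Sigma$ is stable, then $H=0$, $\m$ is a sphere and
$\Sigma$ is an entire graph.
\end{theorem}
\begin{proof}
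Take $\ent_0=2\sqrt{c'}$. By Proposition \ref{P:kill} and Theorem \ref{T:op}, $\Sigma$
has finite area, so it is compact by Lemma \ref{A:geom}(i).

If $\Sigma$ is stable, Lemma \ref{L:liou} applies. If $\nu\equiv0$, Lemma \ref{L:id}
gives $Q=\mu>0$ and so $I(1)<0$, which is impossible. Thus $\nu$ has no zeros, and
integrating $\Div T=2H\nu$ we find $H=0$. The map $\pi|_\Sigma$ is a covering of $\m$.
Hence $\m$ is compact and oriented with $\kappa>0$. It is therefore a sphere, and the
covering is a diffeomorphism.
\end{proof}

For properly embedded surfaces in $\Nil=\mathbb E(0,\tau)$ the growth condition is
automatic. The local area bound below is a known argument; compare \cite{MT}.

\begin{corollary}\label{C:emb}
A properly embedded $H$-surface of finite index in $\Nil$, with $H\neq0$, is compact.
\end{corollary}
\begin{proof}
By Lemma \ref{A:geom}(ii), $|A|$ is bounded. So intrinsic disks of a fixed small radius
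are graphs in normal coordinates, with uniform bounds on all derivatives. We claim that
the area of $\Sigma$ in ambient unit balls is uniformly bounded.

If not, there are left translates $\Sigma_n$ of $\Sigma$ having $n$ points in a fixed
unit ball, at mutual intrinsic distance at least $1$. Along a subsequence, two disjoint
disks of $\Sigma_n$ then converge smoothly to the same disk $\mathcal D$. Follow the
geodesic normal to $\mathcal D$ at its center, from the first disk towards the second,
until it meets $\Sigma_n$ again. By embeddedness and the curvature bound, the sheet
through this point is trapped between the two disks. So it also converges smoothly to
$\mathcal D$ near the center. Since $\Sigma_n$ separates $\Nil$, the mean curvature
vectors of two consecutive sheets point in opposite directions. In the limit we get
$H=0$, a contradiction.

As $\Nil$ has polynomial volume growth, the claim gives $\ent(\Sigma)=0$, and Theorem
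\ref{T:kill} applies.
\end{proof}

Next we show that some growth condition is needed in Theorem \ref{T:kill}. We use the
fact that a nonamenable cover of an unstable compact surface can be stable, as in
Schoen's example described in \cite{MPR}.

\begin{theorem}\label{T:ex}
There is a Killing submersion of bounded geometry over a sphere with $\kappa>0$ that
contains a complete noncompact stable minimal surface whose angle function changes sign.
\end{theorem}
\begin{proof}
\emph{Step 1: the base.} On the round Riemann sphere, with coordinate $\zeta$, let
$w=(\zeta^2-1)/(\zeta^2+1)$ and $h=\log|w|$. The function $h$ is harmonic away from the
four poles $\pm1,\pm i$. At these points we use $w$ or $1/w$ as a local coordinate, and
we call it $w$ in both cases. One of the isometries $\zeta\mapsto\pm1/\zeta$ fixes the
pole and acts as $w\mapsto-w$. So the metric is $e^{2(\phi_0+\phi_1)}|dw|^2$, with
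$\phi_0$ radial and $\phi_1={\rm Re}(\alpha w^2)+O(|w|^4)$.

Multiply $\phi_1$ by a fixed cutoff function of $\log|w|/\log\varepsilon$, equal to $0$
for $|w|\leq\varepsilon^2$ and to $1$ for $|w|\geq\varepsilon$. This changes the
Laplacian of $\phi_1$ by $O(1/|\log\varepsilon|)$. For small $\varepsilon$ we get a
conformal metric $g_1$ of positive curvature that is rotationally symmetric near each
pole.

Choose small disks $B_i=\{|w|<\varepsilon'\}$, $i=1,\dots,4$, with
$\varepsilon'<\varepsilon^2$, and let $\Omega$ be their complement. Let $\tilde h$ be
smooth on the sphere, radial in each $B_i$, and equal to $h$ near $\Omega$. For small
$c>0$, the metric $g_0=g_1-c^2d\tilde h^2$ has positive curvature. In the product metric
$g_0+dz^2$, the graphs $\Omega^\pm$ of $\pm ch$ over $\Omega$ have induced metric $g_1$.
Their height is harmonic, so they are minimal.

\emph{Step 2: the necks.} In $B_i$ write $g_0=b_0(f)^2df^2+f^2d\theta^2$, with
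$0\leq f<f_1$. Since $f_1$ does not depend on $c$, we may fix $c<f_1$. Let $\chi$ be the
square of a function in $C_0^\infty(0,f_1)$, with $\chi=1$ near $c$ and $\chi'\leq0$ on
$[c,\infty)$. For $\Lambda>0$, define $b$ and a smooth compactly supported function $e$
by
$$b(f)=b_0(f)+\Lambda\chi(f)/f=b_0(f)\sqrt{1+e(f)^2}.$$
Let $\amb$ be $\mathbb S^2\times\R$ with the metric $g_0+(dz+e f\,d\theta)^2$ over each
$B_i$ and $g_0+dz^2$ over $\Omega$. This is a Killing submersion over $g_0$. It has
bounded geometry because the vertical translations act cocompactly.

The rotational surface generated by a curve $(f,z)$ has area
$2\pi\int f\sqrt{b^2df^2+dz^2}$. Hence the catenoids
$$z=\pm Z(k,f),\qquad Z(k,f)=\int_k^f\frac{k\,b(s)}{\sqrt{s^2-k^2}}\,ds,$$
form a smooth family of minimal annuli, with flux $2\pi k$. The graphs of $\pm ch$ have
flux $2\pi c$. So the two ends of the catenoid with $k=c$ continue $\Omega^+$ and
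$\Omega^-$, up to vertical translations.

Joining $\Omega^+$ and $\Omega^-$ by these four necks, we get a closed surface $\Sigma_0$
of genus three. Its metric and the functions $Q$ and $\nu$ are well defined, and
$\pm\nu>0$ on $\Omega^\pm$. Its universal cover $\Sigma$ is a complete noncompact minimal
surface in $\amb$.

\emph{Step 3: stability.} Differentiating in $k$ at $k=c$, we obtain on each neck a
smooth Jacobi function $j$. It equals $-|\nu|\,\partial_kZ$ for $f>c$, and $b_0(c)>0$ on
the waist. Fix collars of the two ends of the neck on which $\chi=0$. Their geometry does
not depend on $\Lambda$. On them
$$Z=Z_0+\Lambda\int_1^\infty\frac{\chi(kt)\,dt}{t\sqrt{t^2-1}},$$
where $Z_0$ corresponds to $\Lambda=0$. So, on the collars,
$$-\partial_kZ=\Lambda\gamma-\partial_kZ_0,\qquad
\gamma:=-\int_1^\infty\frac{\chi'(ct)\,dt}{\sqrt{t^2-1}}>0 .$$
Also $\partial_f\partial_kZ=bf^2(f^2-k^2)^{-3/2}>0$. Thus, for large $\Lambda$, $j$ is
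positive on the whole neck, and $j/(\Lambda\gamma)=|\nu|+O(1/\Lambda)$ in $C^2$ on the
collars.

Interpolating on the collars between $j/(\Lambda\gamma)$ and $|\nu|$, we get a positive
function $\psi$ on $\Sigma_0$. Let $\Omega'$ be the union of $\Omega^\pm$ and the
collars. Then $L\psi=0$ outside $\Omega'$. On $\Omega'$ we have $\psi\geq1/C$ and
$|\psi L\psi|\leq C/\Lambda$, with $C$ independent of $\Lambda$.

The two components of $\Omega'$ are $\pi_1$-injective spheres with four holes. So each
component of the preimage $\widetilde\Omega'\subset\Sigma$ consists of congruent compact
tiles, arranged along a regular tree of valence six. It follows that
$$\int_{\widetilde\Omega'}v^2\leq C'\int_{\widetilde\Omega'}|\nabla v|^2
\qquad\text{for all }v\in C_0^\infty(\Sigma),$$
with $C'$ independent of $\Lambda$ (compare \cite{Br}). To see this, apply the spectral
gap of the tree to the means of $v$ on the tiles, and the Poincar\'e inequality to each
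pair of adjacent tiles. By \eqref{subst},
$I(\psi v)\geq(C^{-2}-CC'/\Lambda)\int_{\widetilde\Omega'}|\nabla v|^2$. So $\Sigma$ is
stable for large $\Lambda$.
\end{proof}

\section{Stable surfaces in homogeneous spaces}\label{S:hom}

Now let $\Sigma$ be an $H$-surface in $\hmf$ with $H^2+\tau^2>0$. In the proofs we scale
the metric so that $4(H^2+\tau^2)=1$. Lemma \ref{L:id} then gives
\begin{equation}\label{U}
|U|^2=y,\qquad\Div U=\nu,\qquad\Div JU=0,\qquad\beta=(\mu-1)\nu .
\end{equation}
The open set $\{y>0\}$ is dense. Indeed, on an open set where $y=0$ we would have both
$\nu^2=1$ and $\nu=\Div U=0$. So it is enough to check relations between continuous
functions on $\{y>0\}$. There we write
$$p=\frac{\meta U{\nabla\nu}}y,\qquad n=\frac{|\nabla\nu|^2}y\geq p^2 ,$$
and \eqref{CH} reads $K_\tau=-n-p$.

For a parameter $\delta\in(0,1)$ put $m=1-\delta$, and consider the following functions
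of $\nu\in[-1,1]$:
$$W=\delta+m\nu^2=1-my=\nu^2+\delta y,\qquad\psi=\sqrt W,\qquad
G=\delta\int_0^\nu\Big(1+\frac1{W(s)}\Big)ds .$$
Related integral formulas for functions of $\nu$ on closed surfaces appear in
\cite{TU,EM}.

\begin{lemma}\label{L:div}
On $\{y>0\}$, with $Y=(\nabla\nu+WU)/y$, we have
\begin{align}
\psi L\psi&=\delta\Big(W+2p+\Big(1+\frac1W\Big)n+(\mu-\delta)y\Big)\label{first}\\
&=\delta^2+(\mu-\delta)(\delta y+\nu G)+\Div(GY+\delta m\nu U).\label{second}
\end{align}
\end{lemma}
\begin{proof}
By \eqref{gauss} and \eqref{U}, $Q=W+(\mu-\delta)y+2n+2p$. Since
$m|\nabla\nu|^2=(1-W)n$, \eqref{psi} gives \eqref{first}. Next,
$\meta Y{\nabla\nu}=n+Wp$ and
$$\Div Y=\frac\nu y\big(-Q+W+2myp+2n+2Wp\big)=(\delta-\mu)\nu .$$
Therefore
\begin{align*}
\Div(GY)&=\delta(1+1/W)n+\delta(1+W)p-(\mu-\delta)\nu G,\\
\Div(\delta m\nu U)&=\delta(W-\delta)+\delta(1-W)p .
\end{align*}
Adding these and comparing with \eqref{first}, we get \eqref{second}.
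\end{proof}

We want to recognize the divergence in \eqref{second} as the curvature of a new metric,
up to a small error. Until the end of the proof of Theorem \ref{T:main} we fix
$$\delta=\frac1{40},\qquad
\lambda:=G(1)=\frac1{40}+\frac{\arctan\sqrt{39}}{\sqrt{39}} .$$
From $\pi/2-1/\sqrt{39}<\arctan\sqrt{39}<\pi/2$ we get
\begin{equation}\label{lambda}
1/4<0.2508<\lambda<0.28 .
\end{equation}
Define
$$\varphi(\nu)=\int_\nu^1\Big(\frac s{\psi(s)}-\frac{G(s)}\lambda\Big)\frac{ds}{1-s^2},
\qquad t=\frac{\psi+\tanh\varphi}{1+\psi\tanh\varphi},$$
$$F=\frac{GW-\lambda\nu t}y+\delta m\nu .$$
The integrand is odd and extends smoothly to $s=\pm1$. So $\varphi$ and $t$ are even and
smooth on $[-1,1]$, with $t(\pm1)=1$. It follows that $F$ is odd and smooth on $[-1,1]$.

\begin{lemma}\label{L:est}
On $[-1,1]$ we have $\varphi\geq0$ and $\;yF^2\leq\frac34\,\delta^2\,(t-W)$.
\end{lemma}
\begin{proof}
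We may assume $0<\nu<1$. If $\tan x=s\sqrt{m/\delta}$, then
$G(s)=\sqrt{\delta/m}\,(x+\delta\tan x)$ and $s/\psi(s)=\sin x/\sqrt m$. So $G\psi/s$ is
increasing on $(0,1]$, and it equals $\lambda$ at $s=1$. Hence $\varphi\geq0$. On the
other hand, $W(s)\geq s^2$ gives $s/\psi(s)\leq1$ and
$\lambda-G(s)\leq\delta(1-s^2)/s$. Hence $\varphi\leq(\delta/\lambda)|\log\nu|$.

Write $F=F_0-F_1$, where
$$F_0=\frac{GW-\lambda\nu\psi}y+\delta m\nu,\qquad F_1=\frac{\lambda\nu(t-\psi)}y .$$
Since $0\leq t-\psi\leq(1-W)\varphi=my\varphi$, we have
$0\leq F_1\leq\delta m\nu|\log\nu|$.

To estimate $F_0$, let $z=yF_0/W=G+\delta\nu(1/W-1)-\lambda\nu/\psi$. Then
$$z(0)=z(1)=0,\qquad z'=\frac{\delta(2\delta-\lambda\psi)}{W^2}.$$
As $2\delta-\lambda\psi$ is decreasing, $z\geq0$. Also
$-z'\leq\lambda\delta\psi^{-3}=\lambda(\nu/\psi)'$, and so
$$z\leq\lambda(1-\nu/\psi)\leq\lambda(1-\nu^2/W)=\lambda\delta y/W .$$
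Thus $0\leq F_0\leq\lambda\delta$, and therefore
$F^2\leq\delta^2\max\{\lambda^2,m^2\nu^2\log^2\nu\}$.

Since $t-W\geq\psi-\psi^2=my\psi/(1+\psi)$, it is enough to check that
$$\max\{\lambda^2,\;m^2\nu^2\log^2\nu\}\leq\frac34\,\frac{m\psi}{1+\psi}.$$
For the first term, $\psi\geq\sqrt\delta>1/7$ shows that the right-hand side exceeds
$3m/32>0.09>\lambda^2$. For the second term, use $\psi\geq\nu$ and
$(\nu+\nu^2)\log^2\nu\leq4e^{-2}+e^{-2}<3/4$.
\end{proof}

Let $\omega$ be the one-form dual to $U$. The new metric is
$$\hat g=\omega^2+\rho^2g,\qquad\rho=\frac{\psi\cosh\varphi+\sinh\varphi}{\sqrt m}.$$
It is smooth on all of $\Sigma$, and $\delta g\leq\hat g\leq Cg$ with $C$ universal. We
mark with a hat the objects associated with $\hat g$.

\begin{lemma}\label{L:metric}
If $\mu\geq\delta$, then on $\Sigma$ we have
$$(\psi L\psi)\,dA\geq\big(\delta^2+\Div(FU)\big)\,dA-\lambda\hat K\,d\hat A .$$
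Moreover, $t\,|\nabla v|^2dA\leq|\hat\nabla v|_{\hat g}^2\,d\hat A$ for every function
$v$.
\end{lemma}
\begin{proof}
We work on $\{y>0\}$. Put $u=\artanh\psi+\varphi$. Then $t=\tanh u$,
$\rho=\sqrt y\sinh u$ and $du/d\nu=G/(\lambda y)$. Since $yg=\omega^2+(*\omega)^2$, the
forms
$$\eta_1=\cosh u\;\omega,\qquad\eta_2=\sinh u\;{*\omega}$$
are an orthonormal coframe for $\hat g$. By \eqref{U}, $d\omega=0$,
$d{*\omega}=\nu\,dA$ and $\omega\wedge{*\omega}=y\,dA$. Hence the form
$\sigma={*du}+(\nu t/y)\,{*\omega}$ satisfies
\begin{align*}
\sigma\wedge\eta_2&=\sinh u\;du\wedge\omega=d\eta_1,\\
\eta_1\wedge\sigma&=\cosh u\;du\wedge{*\omega}+\nu\sinh u\;dA=d\eta_2 .
\end{align*}
So $\sigma$ is the connection form, and
$$-\hat K\,d\hat A=d\sigma=\Div\Big(\nabla u+\frac{\nu t}yU\Big)dA .$$
By the definition of $F$, $GY+\delta m\nu U=\lambda(\nabla u+\nu tU/y)+FU$. Since
$\nu G\geq0$, the first assertion follows from \eqref{second}.

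Finally, let $v_1,v_2$ be the derivatives of $v$ along $U/\sqrt y$ and $JU/\sqrt y$. Then
$|\hat\nabla v|_{\hat g}^2\,d\hat A=(tv_1^2+t^{-1}v_2^2)\,dA$, and $0<t\leq1$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{T:main}
There is a universal constant $C$ with the following property. Let $\Sigma$ be a complete
$H$-surface in $\hmf$, possibly with boundary, and suppose that
$$4H^2+\kappa\geq\frac{H^2+\tau^2}{10}>0 .$$
\begin{itemize}
\item If $\Sigma$ is stable, then $\partial\Sigma\neq\emptyset$ and every point of
$\Sigma$ is at distance at most $C/\sqrt{H^2+\tau^2}$ from $\partial\Sigma$.
\item If $\Sigma$ has finite index and $\partial\Sigma=\emptyset$, then $\Sigma$ is
compact.
\end{itemize}
\end{theorem}
\begin{proof}
After scaling, the hypothesis reads $\mu\geq\delta=1/40$. Let $v$ have compact support in
a stable domain. By \eqref{subst} and Lemma \ref{L:metric},
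$$\delta^2\int v^2dA-\lambda\int\hat Kv^2d\hat A
\leq\int\big(W|\nabla v|^2+2Fv\meta U{\nabla v}\big)dA .$$
By Lemma \ref{L:est},
$2Fv\meta U{\nabla v}\leq\frac34\delta^2v^2+(t-W)|\nabla v|^2$. Therefore
$$\frac{\delta^2}4\int v^2dA-\lambda\int\hat Kv^2d\hat A
\leq\int t\,|\nabla v|^2dA\leq\int|\hat\nabla v|_{\hat g}^2\,d\hat A .$$
Thus $\hat\Delta+c-\lambda\hat K$ is nonpositive on the domain, for a universal $c>0$.

By \eqref{lambda} we have $\lambda>1/4$, so Lemma \ref{A:dist} applies to $\hat g$. Since
$\hat g\geq\delta g$, this gives the distance estimate for $g$. If $\Sigma$ has finite
index and no boundary, we apply the estimate outside a smooth compact domain. Then
$\Sigma$ is bounded, and hence compact.

It remains to exclude a closed stable $\Sigma$. Since $\int_\Sigma\nu=\int_\Sigma\Div
U=0$, Lemma \ref{L:liou} would give $\nu\equiv0$. Then $Q=\mu>0$ and $I(1)<0$, a
contradiction.
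\end{proof}

In particular:

\begin{corollary}
There is no complete stable $H$-surface, and no complete noncompact $H$-surface of finite
index, in the following cases:
\begin{itemize}
\item in $\hr$, if $H\geq\sqrt{10/39}$;
\item in $\Nil$, if $39H^2\geq\tau^2$;
\item in $\widetilde{{\rm PSL}(2,\R)}$, if $39H^2\geq\tau^2-10\kappa$;
\item in a Berger sphere with $\tau^2\leq10\kappa$, for every $H$.
\end{itemize}
\end{corollary}

We finish with the critical case $\mu=0$. Here we let $\delta$ tend to zero as the radius
of the disk grows.

\begin{theorem}\label{T:crit}
Let $\Sigma$ be a complete $H$-surface in $\hmf$ with $4H^2+\kappa=0$. The following are
equivalent:
\begin{itemize}
\item $\Sigma$ is stable and $\deg(\Sigma)<4$;
\item $\Sigma$ is an entire vertical graph, or a vertical cylinder over a straight line
(if $\kappa=0$) or over a horocycle (if $\kappa<0$).
\end{itemize}
\end{theorem}
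\begin{proof}
Since $\kappa\neq4\tau^2$, we have $H^2+\tau^2>0$, and we scale as before. Assume the
first item. Given $\delta\in(0,1)$, consider the smooth function
$\Phi=\delta^{-1}\psi L\psi+\delta y$. By \eqref{subst},
\begin{equation}\label{c1}
\int\Phi v^2\leq\delta\int v^2+\frac1\delta\int W|\nabla v|^2 .
\end{equation}
By \eqref{first} and $n\geq p^2$, we have $\Phi\geq(p+W)^2/W+p^2$. As $W\leq1$, this
gives
$$|p+W|\leq\sqrt{W\Phi},\qquad W^2\leq2\Phi .$$

Let $0<\varepsilon\leq1/2$ and $k=1+2\varepsilon(W-\delta)/W\in[1,2]$. Then
\begin{align*}
W^{-\varepsilon}\Div(\nu W^\varepsilon U)&=\nu^2+kyp\\
&=-2\varepsilon W+(1+2\varepsilon)\nu^2W-(1-2\varepsilon)\delta y+ky(p+W)\\
&\leq-2\varepsilon W+4\Phi+2\sqrt{W\Phi}\\
&\leq-\tfrac32\varepsilon W+(4+2/\varepsilon)\Phi .
\end{align*}
Multiply by $W^\varepsilon v^2$ and integrate by parts. Since
$2|\nu v\meta U{\nabla v}|\leq\frac\varepsilon2Wv^2+\frac2\varepsilon|\nabla v|^2$, we
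obtain
$$\varepsilon\int W^{1+\varepsilon}v^2\leq
\Big(4+\frac2\varepsilon\Big)\int\Phi v^2+\frac2\varepsilon\int|\nabla v|^2 .$$
Using \eqref{c1} and $W\geq\delta$, we arrive at
\begin{equation}\label{c2}
\int Wv^2\leq C_\varepsilon\Big(\delta^{1-\varepsilon}\int v^2
+\delta^{-1-\varepsilon}\int W|\nabla v|^2\Big),
\end{equation}
where $C_\varepsilon$ depends only on $\varepsilon$.

For $R>1$ take $\delta=R^{-2(1-\varepsilon)}$ and put $E_j=\int_{D(jR)}W$. Apply
\eqref{c2} to the function $v$ that is $1$ on $D(jR)$, is $0$ outside $D((j+1)R)$, and is
affine in $r$ in between. This gives
$$E_j\leq C_\varepsilon\Big(R^{-2(1-\varepsilon)^2}\Area\big(D((j+1)R)\big)
+R^{-2\varepsilon^2}E_{j+1}\Big).$$
Fix an integer $\ell\geq\varepsilon^{-2}$ and iterate for $j=1,\dots,\ell$, using
$W\leq1$ to bound $E_{\ell+1}$. We get
$$\int_{D(R)}\nu^2\leq E_1\leq
C'_\varepsilon\,R^{-2(1-\varepsilon)^2}\Area\big(D((\ell+1)R)\big).$$

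Choose $\varepsilon$ with $\deg(\Sigma)<2+2(1-\varepsilon)^2$. Then the right-hand side
is $o(R^2)$ along a sequence $R\to\infty$, so Lemma \ref{L:liou} applies. If
$\nu\equiv0$, then $\Sigma$ is a vertical cylinder over a complete curve of geodesic
curvature $2H$. Otherwise $\Sigma$ is an entire graph, by Lemma \ref{A:graph}.

Conversely, the vertical cylinders are flat and have $L=\Delta$. The entire graphs are
stable because $\nu$ is a Jacobi function without zeros, and they have
$\deg(\Sigma)\leq3$ by Lemma \ref{A:graph}.
\end{proof}

We call a properly embedded surface \emph{area-minimizing} if it bounds a region that
minimizes perimeter under compactly supported modifications.

\begin{corollary}
The area-minimizing surfaces in $\Nil$ are the vertical planes and the entire minimal
graphs.
\end{corollary}
\begin{proof}
These surfaces are leaves of minimal foliations of $\Nil$, so they are calibrated.
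Conversely, an area-minimizing surface $\Sigma$ is minimal and stable. Write the metric
as $dx_1^2+dx_2^2+(dx_3+\tau(x_2dx_1-x_1dx_2))^2$, with the origin on $\Sigma$. For
$R\geq1$, the set $B_R=\{x_1^2+x_2^2<R^2,\ |x_3|<R^2\}$ contains the ambient ball of
radius $cR$ about the origin, for a fixed $c>0$. Comparison with the region obtained by
adding $B_R$ gives $\Area(\Sigma\cap B_R)\leq\Area(\partial B_R)=O(R^3)$. So
$\deg(\Sigma)\leq3$, and Theorem \ref{T:crit} applies.
\end{proof}

\section{Appendix}

These are the known results used above. The first is the inequality of Colding--Minicozzi
\cite{CM} and Castillon \cite{Ca}; see also \cite[Lemma 6.1]{E}. It comes from Fiala's
inequality $l'(s)\leq2\pi-\int_{D(s)}K$ for the length $l(s)$ of $\partial D(s)$, which
holds in the sense of distributions, after multiplying by $-(f^2)'\geq0$.

\begin{lemma}\label{A:CM}
Let $\Sigma$ be a complete noncompact surface. Let $f$ be a smooth, nonincreasing,
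compactly supported function on $[0,\infty)$ that equals $1$ near $0$. Then
$$\int_\Sigma Kf(r)^2\leq2\pi-\int_\Sigma(f^2)''(r).$$
\end{lemma}

\begin{lemma}[Distance Lemma, {\cite[Theorem 2.8]{MPR}}]\label{A:dist}
Let $\Sigma$ be a complete surface with nonempty boundary on which $\Delta+c-aK$ is
nonpositive, where $a>1/4$ and $c>0$. Then the distance from any point to
$\partial\Sigma$ is at most $\pi\sqrt{\big(1+\frac1{4a-1}\big)\frac ac}$.
\end{lemma}

\begin{lemma}\label{A:geom}
In a three-manifold of bounded geometry:
\begin{itemize}
\item[(i)] a complete noncompact $H$-surface has infinite area
{\rm\cite[Proposition 2.1]{CCZ}};
\item[(ii)] on a stable $H$-surface, $|A|$ is uniformly bounded at the points whose
distance to the boundary is at least $1$ {\rm\cite{RST}}.
\end{itemize}
\end{lemma}

The first part of the last lemma is due to \cite{HRS} in $\hr$ and to \cite{DH} in
$\Nil$; see \cite{MaRo} for the general case. The second part is proved in \cite{MN} for
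$\Nil$. It passes to the other spaces by the correspondence of \cite{D}, which preserves
the metric and $\nu$.

\begin{lemma}\label{A:graph}
Suppose that $4H^2+\kappa=0$. A complete $H$-surface in $\hmf$ on which $\nu$ has no
zeros is an entire graph. Entire $H$-graphs have at most cubic intrinsic area growth.
\end{lemma}

\end{document}
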